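\documentclass[reqno]{amsart}

\usepackage[a4paper,top=2.9cm,bottom=2.9cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\A{\mathcal{A}} \def\B{\mathcal{B}} \def\C{\mathcal{C}}
\def\D{\mathcal{D}} \def\E{\mathcal{E}} \def\G{\mathcal{G}}
\def\LL{\mathcal{L}} \def\M{\mathcal{M}} \def\X{\mathcal{X}}
\def\id{\mathsf{id}} \def\dom{\mathsf{dom}} \def\cod{\mathsf{cod}}
\def\Set{\mathsf{Set}} \def\Cat{\mathsf{Cat}} \def\Sq{\mathsf{Sq}}
\def\Span{\mathsf{Span}} \def\Poly{\mathsf{Poly}} \def\Cnr{\mathsf{Cnr}}
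\def\Gen{\mathsf{Gen}} \def\K{\mathsf{K}} \def\HH{\mathsf{H}}
\def\HKl{\mathsf{HKl}} \def\T{\mathsf{T}}
\def\hop{\mathrm{hop}} \def\ret{\mathrm{ret}} \def\op{\mathrm{op}}
\def\tor{\nrightarrow} \def\To{\Rightarrow}

\title{Decomposing Double Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Buckley and Garner obtain the double categories of spans, $\T$-spans
  and polynomials from one construction: a co-crossed double category
  carries a distributive law, whose composite is its double category
  of corners. We show that this construction is forced. The law exists
  only in the co-crossed case, and is then unique up to a choice of
  cartesian lifts. The double categories of corners are exactly those
  with companions and enough \emph{generic} horizontal arrows, these
  being closed under identities and composition.

  For spans and polynomials, the cells alone determine the
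  composition. The spans in a category can be made into a double
  category only if it has pullbacks, and the polynomials only if it is
  locally cartesian closed; in either case, in just one way up to
  equivalence. The corresponding statement for $\T$-spans is false,
  and we identify the missing hypothesis.

  Finally, we determine when the double category of an
  identity-on-objects pseudofunctor is co-crossed. The answer is a
  form of Street's calibrations in which exact squares take the place
  of bipullbacks.
\end{abstract}

\maketitle

\section{Introduction}

How much choice do we have when we compose two spans? The answer seems
to come with the definition: we take a pullback. Likewise, Burroni's
$\T$-spans~\cite{Bur71} are composed using a pullback and the
multiplication of a cartesian monad, and polynomials~\cite{GK13} using
pullbacks and dependent products. Each time, we put a hypothesis on
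the ambient category, write down a formula, and check that it is
associative. Nothing in this procedure tells us that the hypothesis
was needed, or that no other formula would have served.

In~\cite{BG26}, Buckley and Garner trace the three formulas to a
common source. Following Weber~\cite{Web15a} and
\v{S}t\v{e}p\'an~\cite{Ste23}, they call a double category $\C$
\emph{co-crossed} if $\cod \colon \C_1 \to \C_0$ is a fibration whose
cartesian cells include the horizontal identities and compose
horizontally. Their central result equips such a $\C$ with a
distributive law of the double category of squares $\Sq(\C_0)$ over
the horizontal opposite $\C^\hop$. The composite is the \emph{double
  category of corners} $\Cnr\,\C$. A corner is a horizontal arrow of
$\C^\hop$ followed by a vertical arrow, and two corners are composed
by taking a cartesian lift in the middle. A closely related
construction is due to Arkor and Clarke; we know it from the account
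in~\cite{BG26}.

This shows that co-crossedness is enough for corners to compose. Our
first result says that it is also necessary, and that the composition
is the only possible one extending that of $\C^\hop$.

\begin{Thm*}
  For a double category $\C$, the following are equivalent:
  \begin{enumerate}[label=(\roman*),itemsep=0em]
  \item $\C$ is co-crossed;
  \item there is a distributive law of $\Sq(\C_0)$ over $\C^\hop$;
  \item the corners and their cells can be made into a double category
    in such a way that the inclusion of $\C^\hop$ is a pseudo double
    functor.
  \end{enumerate}
  The laws in (ii) then correspond bijectively to cleavages of $\cod$,
  and every double category as in (iii) is isomorphic to $\Cnr\,\C$.
\end{Thm*}

\noindent (See Theorem~\ref{thm:laws} and Corollary~\ref{cor:rigid}.)
The bijection is what one would hope for from the theory of lax
idempotent monads: the algebras for $\Sq(\C_0)$ are
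fibrations~\cite{Str74}, and uniqueness theorems for distributive laws
involving such monads are well known~\cite{Mar99,Wal19a}.
Condition~(iii) goes further, since it does not suppose that the
composition comes from a distributive law.

We can also do without knowing $\C$ in advance. Call a horizontal
arrow $g$ \emph{generic} if every cell from $g$ to a composite
$m * f_*$ with a companion factors uniquely through the canonical cell
$m \to m * f_*$. Then being a double category of corners is a
property, and $\C$ can be read off from the generic arrows.

\begin{Thm*}
  A double category is equivalent to a double category of corners if
  and only if it has companions, each horizontal arrow is isomorphic
  to some $g * f_*$ with $g$ generic, and the generic arrows are closed
  under horizontal identities and composition.
\end{Thm*}

\noindent (See Theorem~\ref{thm:recognition}.) Recognising a free
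completion by its having enough suitably indecomposable objects is a
familiar idea; compare the quantifier-free objects of~\cite{TSP21}.
Our proof goes through a universal property of $\Cnr\,\C$
(Theorem~\ref{thm:universal}), modelled on that of spans due to
Dawson, Par\'e and Pronk~\cite{DPP10}.

Both theorems still assume something about how horizontal arrows
compose. So do the characterisations of bicategories and double
categories of spans in~\cite{LWW10,Ale18,Wal20,HN23}, and the
universal properties of polynomials in~\cite{Wal19b}. Ideally we would
assume nothing, and recover the composition from the underlying
\emph{$\Cat$-graph}: the arrows, the cells, and their vertical
composition. For the two principal examples, this can be done.

\begin{Thm*}
  The $\Cat$-graph of spans in a category $\E$ underlies a double
  category if and only if $\E$ has pullbacks. If it does, then the
  $\Cat$-graph of polynomials in $\E$ underlies a double category if
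  and only if $\E$ is locally cartesian closed. Any such double
  category is equivalent to $\Span(\E)$ or $\Poly(\E)$, respectively.
\end{Thm*}

\noindent (See Theorems~\ref{thm:spans} and~\ref{thm:poly}.) Not even
the horizontal identities are prescribed. We prove the second half for
polynomials whose middle map lies in a given class, and so find that
the exponentiability assumed by Weber~\cite{Web15b} and
Street~\cite{Str20} is necessary.

Our last result concerns the route by which~\cite{BG26} reaches
polynomials. An identity-on-objects pseudofunctor $J \colon \A \to \M$
from a category to a bicategory has an associated double category
$\HH J$. Buckley and Garner show that $\HH J$ is co-crossed when $J$
is a calibration, in a variant of Street's sense~\cite{Str20}, and
that the converse fails. The precise condition turns out to involve
Guitart's exact squares~\cite{Gui80}.

\begin{Thm*}
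  $\HH J$ is co-crossed if and only if $J$ satisfies the two
  bipullback axioms for a calibration with ``exact square'' in place
  of ``bipullback''. Moreover, $J$ is a calibration if and only if
  $\HH J$ is co-crossed and its cartesian cells are invertible
  $2$-cells of $\M$.
\end{Thm*}

\noindent (See Theorems~\ref{thm:exact} and~\ref{thm:calibration}.)

The uniqueness for spans and polynomials does not extend to all
corners: there are ways of composing $\T$-spans which come from no
cartesian monad (Example~\ref{ex:exotic}). We say exactly which
compositions do come from one (Theorem~\ref{thm:tspans}), but we do
not classify the others.

\textbf{Overview}. Section~\ref{sec:prelim} recalls companions and
corners. Section~\ref{sec:laws} classifies the distributive laws of
$\Sq(\C_0)$ over $\C^\hop$, and Section~\ref{sec:recognition}
characterises their composites. In Section~\ref{sec:spans} we apply
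this to $\T$-spans and spans. Section~\ref{sec:calibrations} treats
calibrations, and Section~\ref{sec:poly} proves the uniqueness theorem
for polynomials.

\section{Double categories}\label{sec:prelim}

In this section we fix our notation, which mostly follows~\cite{BG26},
and collect the facts that we need about companions and corners.

\subsection{Pushforwards and restrictions}

A \emph{$\Cat$-graph} $\G$ on a category $\X$ is a category $\G_1$
with functors $\dom, \cod \colon \G_1 \to \X$. The arrows of $\X$ are
its \emph{vertical arrows}, the objects $m \colon a \tor b$ of $\G_1$
its \emph{horizontal arrows}, and the morphisms of $\G_1$ its
\emph{cells}. A cell $\alpha$ has \emph{left side} $\dom\,\alpha$ and
\emph{right side} $\cod\,\alpha$, and lies \emph{over} this pair. It
is \emph{globular} if both sides are identities, and $m \cong n$
always means that there is an invertible globular cell. A map of
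$\Cat$-graphs on $\X$ is a functor over $\X \times \X$. It is an
\emph{equivalence} if it is fully faithful and each horizontal arrow
of its target is globularly isomorphic to one in its image.

Double categories are weak in the horizontal direction. We write
horizontal composition as $*$, in diagrammatic order, with identities
$\id_a$ and $\id_f$; we write vertical composition as juxtaposition,
in the usual order, with identities $1$. We often suppress the
associativity and unit constraints. An \emph{equivalence} of double
categories is a pseudo double functor which is the identity on
vertical categories and an equivalence of $\Cat$-graphs. As usual,
such a map has a pseudo-inverse of the same kind, and double category
structures can be transported along equivalences of $\Cat$-graphs.

\begin{definition}
  A cell of a $\Cat$-graph is a \emph{pushforward} if it is
  opcartesian for $(\dom,\cod) \colon \G_1 \to \X \times \X$, and a
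  \emph{restriction} if it is cartesian. We call it a \emph{right}
  pushforward or restriction along $f$ if it lies over $(1,f)$, and a
  \emph{left} one if it lies over $(f,1)$.
\end{definition}

We will often use that two parallel cells with the same sides are
equal if they agree after precomposition with a pushforward. The
following is standard; see~\cite{GP04} and~\cite[Theorem~4.1]{Shu08}.

\begin{lemma}\label{lem:companions}
  Let $f \colon b \to c$ be a vertical arrow of a double category.
  \begin{enumerate}[label=(\roman*),itemsep=0em]
  \item To give a companion $f_* \colon b \tor c$ is to give a right
    pushforward $\chi_f \colon \id_b \to f_*$ along $f$. Write
    $\id_f = \rho_f\chi_f$. Then each
    $1_m * \chi_f \colon m \to m * f_*$ is a right pushforward, and
    each $\rho_f * 1_n \colon f_* * n \to n$ is a left restriction.
  \item Dually, to give a conjoint $f^* \colon c \tor b$ is to give a
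    left pushforward $\id_b \to f^*$ along $f$. It yields left
    pushforwards $m \to f^* * m$ and right restrictions
    $n * f^* \to n$.
  \item Companions and conjoints compose, and are preserved by pseudo
    double functors.
  \end{enumerate}
\end{lemma}

Thus having companions or conjoints is a property of the underlying
$\Cat$-graph whenever it has all right or left pushforwards. In a
double category with companions, we also see that
\begin{equation}\label{eq:whisker}
  \text{$1_m * \chi$ is a right pushforward if $\chi$ is, \quad and \quad
  $\rho * 1_n$ is a left restriction if $\rho$ is,}
\end{equation}
and that right pushforwards are preserved by pseudo double functors.

\begin{definition}\label{def:bc}
  A cell $\alpha$ of a double category with companions is
  \emph{Beck--Chevalley} if $\chi * \alpha$ is a right pushforward for
  every right pushforward $\chi$ along $\dom\,\alpha$.
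\end{definition}

These are the commuter cells of~\cite{Par24}. They clearly include the
horizontal identities, and are closed under horizontal composition and
under vertical composition with invertible globular cells.
By~\eqref{eq:whisker} it is enough to test the condition on
$\chi = \chi_{\dom\,\alpha}$; hence they are preserved by pseudo
double functors.

\subsection{Corners}

Let $\B$ be a $\Cat$-graph on $\X$. Its $\Cat$-graph of \emph{corners}
$\K\B$ has as horizontal arrows $a \tor b$ the pairs
$(u \colon a \tor x,\ f \colon x \to b)$. A cell $(u,f) \to (u',f')$
is a pair $(\beta,t)$, where $\beta \colon u \to u'$ and
$tf = f'\,\cod\,\beta$; it lies over $(\dom\,\beta, t)$. There is a
fully faithful map $i \colon \B \to \K\B$ with $iu = (u,1)$, and the
cells $ih \to (u,f)$ correspond bijectively to the cells $h \to u$. We
call a cell of $\B$ \emph{cartesian} if it is cartesian for $\dom$.

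\begin{lemma}\label{lem:corners}
  In $\K\B$, each cell $(1_u,t) \colon (u,f) \to (u,tf)$ is a right
  pushforward. A cell $(\beta,1)$ is a left restriction if and only if
  $\beta$ is cartesian.
\end{lemma}
\begin{proof}
  A cell $(\beta,rt)$ out of $(u,f)$ factors through $(1_u,t)$
  uniquely over $(\dom\,\beta,r)$, namely as $(\beta,r)$. For the
  second claim, factoring $(\gamma,r)$ through $(\beta,1)$ is the same
  as factoring $\gamma$ through $\beta$; and every cell $\gamma$ with
  the same target as $\beta$ occurs here, as a cell out of some $ih$.
\end{proof}

When $\B = \C^\hop$ for a double category $\C$, the cartesian cells of
$\B$ are the $\cod$-cartesian cells of $\C$. So $\C$ is
\emph{co-crossed} just when $\dom \colon \B_1 \to \X$ is a fibration
and the cartesian cells of $\B$ are closed under horizontal identities
and composition. It is enough to check closure under composition on
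the cells of a single cleavage. Indeed, any horizontally composable
pair of cartesian cells has the form $(\kappa\theta, \kappa'\theta')$,
where $(\kappa,\kappa')$ is a composable pair of chosen lifts and
$(\theta,\theta')$ a composable pair of invertible cells.

\section{Distributive laws of squares over a double category}
\label{sec:laws}

Throughout this section and the next, $\C$ is a double category with
vertical category $\X$, and $\B = \C^\hop$. We will show that the
distributive laws constructed in~\cite{BG26} are the only ones.

We first recall from~\cite[\S3.2]{BG26} what a distributive law of
$\Sq(\X)$ over $\B$ is. Consider the category of pairs
$(f \colon a \to b,\ u \colon b \tor c)$, in which a morphism
$(s,\beta) \colon (f,u) \to (f',u')$ is a cell $\beta \colon u \to u'$
together with an arrow $s$ such that $f's = (\dom\,\beta)f$. The first
datum is a functor $\delta$ over $\X \times \X$ from this category to
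$(\K\B)_1$. We write $\delta(f,u) = (u_f,f_u)$, and write
$\delta(s,\beta) \colon u_f \to u'_{f'}$ for the $\B$-component of its
value on a morphism; this cell has left side $s$. The remaining data
are four natural families of invertible globular cells of $\K\B$. They
are determined by their $\B$-components
\begin{equation*}
  \omega_1 \colon u \to u_1, \qquad
  \omega_2 \colon (\id_b)_f \to \id_a, \qquad
  \omega_3 \colon (u_g)_f \to u_{gf}, \qquad
  \omega_4 \colon (u * v)_f \to u_f * v_{f_u}.
\end{equation*}
There are five axioms. We need only three, whose $\B$-components are
as follows; here $\lambda \colon u \to \id * u$ is the unit
constraint.
\begin{align}
  \omega_3\,\delta(1,\omega_1) &= 1, \tag{W1}\\
  \bigl(\omega_2 * \delta(\cod\,\omega_2,1)\bigr)\,\omega_4\,
  \delta(1,\lambda) &= \lambda, \tag{W2}\\
  \bigl(\omega_3 * \delta(\cod\,\omega_3,1)\bigr)(1 * \omega_3)\,
  \omega_4\,\delta(1,\omega_4) &= \omega_4\,\omega_3. \tag{W5}
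\end{align}

Suppose that $\C$ is co-crossed, with a cleavage
$\kappa_{f,u} \colon u_f \to u$ lying over $(f,f_u)$.
By~\cite[Proposition~6.3]{BG26} there is then a distributive law
determined by the equations
\begin{gather}
  \kappa_{f',u'}\,\delta(s,\beta) = \beta\,\kappa_{f,u}, \qquad
  \kappa_{1,u}\,\omega_1 = 1, \label{eq:kappa}\\
  \id_f\,\omega_2 = \kappa_{f,\id}, \qquad
  \kappa_{gf,u}\,\omega_3 = \kappa_{g,u}\,\kappa_{f,u_g}, \qquad
  (\kappa_{f,u} * \kappa_{f_u,v})\,\omega_4 = \kappa_{f,u*v}.
  \label{eq:omegas}
\end{gather}

\begin{theorem}\label{thm:laws}
  If there exist $\delta$ and $\omega_1,\dots,\omega_4$ as above,
  whether or not they satisfy the axioms, then $\C$ is co-crossed. If
  $\C$ is co-crossed, then \eqref{eq:kappa} and~\eqref{eq:omegas}
  define a bijection between cleavages and distributive laws of
  $\Sq(\X)$ over $\B$.
\end{theorem}
\begin{proof}
  Given the data, we apply $\delta$ to
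  $(f,1_u) \colon (f,u) \to (1,u)$ and define
  \begin{equation}\label{eq:defkappa}
    \kappa_{f,u} = \omega_1^{-1}\,\delta(f,1_u) \colon u_f \to u.
  \end{equation}
  This cell lies over $(f,f_u)$, since it is the $\B$-component of a
  cell $(u_f,f_u) \to (u,1)$ with identity right side. The
  equations~\eqref{eq:kappa} hold by functoriality of $\delta$ and
  naturality of $\omega_1$.

  We claim that $\kappa_{f,u}$ is cartesian. Given
  $\beta \colon w \to u$ with left side $fs$, the cell
  $\hat\beta = \delta(s,\beta)\,\omega_1 \colon w \to u_f$ has left
  side $s$, and $\kappa_{f,u}\hat\beta = \beta$ by~\eqref{eq:kappa}.
  If also $\kappa_{f,u}\gamma = \beta$ with $\dom\,\gamma = s$, then
  \begin{equation*}
    \hat\beta = \delta(1,\kappa_{f,u})\,\delta(s,\gamma)\,\omega_1
    = \delta(1,\kappa_{f,u})\,\omega_1\,\gamma .
  \end{equation*}
  So $\gamma$ is unique provided that
  $\delta(1,\kappa_{f,u}) \colon (u_f)_1 \to u_f$ is invertible. To see
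  that it is, consider the morphism of triples $(1,f,u) \to (f,1,u)$
  with components $1$, $f$ and $1_u$. Composing the two vertical
  arrows sends it to the identity of $(f,u)$. So by naturality of
  $\omega_3$, the cell
  $\delta(1,\delta(f,1_u)) \colon (u_f)_1 \to (u_1)_f$ is invertible,
  and we obtain $\delta(1,\kappa_{f,u})$ on composing it with
  $\delta(1,\omega_1^{-1})$. This proves the claim.

  Next we use naturality of $\omega_2$, $\omega_3$ and $\omega_4$ with
  respect to the evident morphisms $f \to 1$, $(f,g,u) \to (1,1,u)$
  and $(f,u,v) \to (1,u,v)$. Together with~\eqref{eq:kappa}, this
  gives
  \begin{equation}\label{eq:defects}
    \id_f\,\omega_2 = \xi_2\,\kappa_{f,\id}, \qquad
    \kappa_{gf,u}\,\omega_3 = \xi_3\,\kappa_{g,u}\,\kappa_{f,u_g},
    \qquad
    (\kappa_{f,u} * \kappa_{f_u,v})\,\omega_4 = \xi_4\,\kappa_{f,u*v},
  \end{equation}
  where $\xi_2$, $\xi_3$ and $\xi_4$ are the globular automorphisms of
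  $\id_b$, $u$ and $u * v$ defined by the case $f = g = 1$ of these
  equations. They are natural in $b$, $u$ and $(u,v)$ respectively.
  The first equation shows that $\id_f$ is cartesian, and the third
  that $\kappa_{f,u} * \kappa_{f_u,v}$ is so. Hence $\C$ is
  co-crossed.

  Suppose now that the axioms hold; we show that each $\xi_j$ is an
  identity. Postcomposing (W1) with $\kappa_{f,u}$ gives
  $\xi_3\,\kappa_{f,u} = \kappa_{f,u}$, and so $\xi_3 = 1$ on taking
  $f = 1$. Now postcompose (W5) with
  $\kappa_{gf,u} * \kappa_{(gf)_u,v}$, and write
  $\kappa' = \kappa_{g,u*v}\,\kappa_{f,(u*v)_g}$. The right side
  becomes $\xi_4\kappa'$. Using \eqref{eq:kappa}, \eqref{eq:defects}
  and the naturality of $\xi_4$, the left side becomes
  \begin{equation*}
    (\kappa_{g,u} * \kappa_{g_u,v})\,\xi_4\,
    \kappa_{f,\,u_g * v_{g_u}}\,\delta(1,\omega_4)
    = \xi_4\,(\kappa_{g,u} * \kappa_{g_u,v})\,\omega_4\,
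    \kappa_{f,(u*v)_g} = \xi_4\,\xi_4\,\kappa'.
  \end{equation*}
  Taking $f = g = 1$ shows that $\xi_4 = 1$. Finally, postcomposing
  (W2) with $\id_f * \kappa_{f,u}$ gives
  $(\xi_2 * 1_u)\,\lambda\,\kappa_{f,u} = \lambda\,\kappa_{f,u}$, and
  taking $f = 1$ and $u = \id_b$ shows that $\xi_2 = 1$.

  So~\eqref{eq:omegas} holds, and the given law is the one determined
  by the cleavage~\eqref{eq:defkappa}. Conversely, \eqref{eq:kappa}
  implies~\eqref{eq:defkappa}, so that a cleavage is determined by its
  law.
\end{proof}

\section{Recognising double categories of corners}\label{sec:recognition}

We now turn from the distributive law to its composite. We first
describe the maps out of $\Cnr\,\C$, and then use them to compare it
with other double categories.

\subsection{A universal property}

Let $\C$ be co-crossed, and choose a cleavage with
$\kappa_{1,u} = 1_u$. By~\cite[\S4]{BG26}, the double category
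$\Cnr\,\C$ has underlying $\Cat$-graph $\K\B$ and identities
$i(\id_a)$. The composite of $P = (u,f)$ and $Q = (v,g)$, and that of
two cells, are given by
\begin{equation*}
  P * Q = (u * v_f,\ gf_v), \qquad
  (\beta,t) * (\gamma,r) = (\beta * \delta(\cod\,\beta,\gamma),\ r).
\end{equation*}
Its constraints are built from those of $\B$ and the $\omega_j$. With
our choice of cleavage, the $\omega_j$ at identity vertical arrows are
identities, and so $i \colon \B \to \Cnr\,\C$ is a strict double
functor. By Lemma~\ref{lem:corners}, $\Cnr\,\C$ has companions, and
$c_P = (1_u,f) \colon iu \to P$ is a right pushforward. If we put
$d_{P,Q} = c_Q\,i(\kappa_{f,v}) \colon i(v_f) \to Q$, then
\begin{equation}\label{eq:cd}
  c_P * d_{P,Q} = c_{P*Q}.
\end{equation}

\begin{theorem}\label{thm:universal}
  Let $\C$ be co-crossed and let $\D$ have companions. Restriction
  along $i$ is an equivalence from the category of pseudo double
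  functors $\Cnr\,\C \to \D$ and vertical transformations to the
  category of those pseudo double functors $\B \to \D$ which send
  cartesian cells to Beck--Chevalley cells.
\end{theorem}
\begin{proof}
  The case $P = (\id,f)$, $Q = iv$ of~\eqref{eq:cd} shows that
  $i(\kappa_{f,v})$ is Beck--Chevalley. Any other cartesian lift
  differs from $\kappa_{f,v}$ by an invertible cell with identity left
  side, and so has the same property. Thus restriction lands in the
  stated category.

  Let $F \colon \B \to \D$ lie in that category, with constraints
  $\phi_{u,v} \colon F(u * v) \to Fu * Fv$. For each corner
  $P = (u,f)$ choose a right pushforward
  $\chi_P \colon Fu \to \hat FP$ along $Ff$, taking $\chi_P = 1$ when
  $f = 1$. Define $\hat F$ on cells by
  $\hat F(\beta,t)\,\chi_P = \chi_{P'}\,F\beta$. Then $\hat Fi = F$ and
  $\hat Fc_P = \chi_P$, and $\hat F$ preserves right pushforwards. Now
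  \begin{equation*}
    \hat Fc_P * \hat Fd_{P,Q} = (1 * \chi_Q)(\chi_P * F\kappa_{f,v})
  \end{equation*}
  is a right pushforward, by~\eqref{eq:whisker} and the hypothesis on
  $F$. By~\eqref{eq:cd}, so is $\hat F(c_P * d_{P,Q})$. There is
  therefore a unique invertible globular cell
  $\phi_{P,Q} \colon \hat F(P * Q) \to \hat FP * \hat FQ$ for which
  \begin{equation}\label{eq:probe}
    \phi_{P,Q}\,\hat F(\alpha * \alpha') =
    (\hat F\alpha * \hat F\alpha')\,\phi_{h,h'}
  \end{equation}
  holds when $(\alpha,\alpha') = (c_P,d_{P,Q})$ and
  $(h,h') = (u,v_f)$.

  In fact~\eqref{eq:probe} holds for all horizontally composable cells
  $\alpha \colon ih \to P$ and $\alpha' \colon ih' \to Q$. For we have
  $\alpha = c_P\,i\beta$ and $\alpha' = c_Q\,i\gamma$ with
  $\dom\,\gamma = f\,\cod\,\beta$. Hence
  $\gamma = \kappa_{f,v}\gamma'$ with $\dom\,\gamma' = \cod\,\beta$,
  and $\alpha' = d_{P,Q}\,i\gamma'$. The claim follows from the
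  naturality of the constraints of $F$ with respect to
  $(\beta,\gamma')$.

  We give $\hat F$ the constraints $\phi_{P,Q}$ and the unit
  constraints of $F$. Each axiom is an equality between cells with the
  same sides, and so may be checked after precomposing with the image
  of a right pushforward. For naturality of $\phi_{P,Q}$, we use
  $c_P * d_{P,Q}$ and apply~\eqref{eq:probe} on each side. For
  associativity at $(P,Q,R)$, we use
  $c_P * (d_{P,Q} * d_{P*Q,R})$, which is a right pushforward
  by~\eqref{eq:cd}. Two applications of~\eqref{eq:probe} on each side,
  with naturality of the associators, reduce the axiom to the same
  axiom for $F$. For the unit axioms we argue in the same way with
  $1_{\id} * c_P$ and $c_P * \id_f$. Thus $\hat F$ is a pseudo double
  functor extending $F$.

  Finally, let $G, G' \colon \Cnr\,\C \to \D$ be pseudo double
  functors, and $\theta \colon Gi \to G'i$ a vertical transformation.
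  As $Gc_P$ is a pushforward, there is a unique cell $\theta_P$ with
  the required sides such that $\theta_P\,Gc_P = G'c_P\,\theta_u$.
  These cells are natural, and compatible with the constraints, as we
  see by precomposing with $Gc_P$ and $G(c_P * d_{P,Q})$. So $\theta$
  extends uniquely.
\end{proof}

\subsection{Generic arrows}

The next definition locates $\B$ inside $\K\B$ using only the
$\Cat$-graph structure.

\begin{definition}
  A horizontal arrow $g$ of a $\Cat$-graph $\G$ is \emph{generic} if
  composition with any right pushforward $m \to m'$ is a bijection
  $\G_1(g,m) \to \G_1(g,m')$. We write $\Gen\,\G$ for the full
  subgraph on the generic arrows.
\end{definition}

\begin{lemma}\label{lem:generic}
  A corner $(u,f)$ is generic if and only if $f$ is invertible.
\end{lemma}
\begin{proof}
  The cells from $iu$ to $(v,g)$ correspond to the cells $u \to v$,
  independently of $g$; so $iu$ is generic by Lemma~\ref{lem:corners}.
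  If $f$ is invertible, then so is $c = (1_u,f) \colon iu \to (u,f)$,
  whence $(u,f)$ is generic. Conversely, if $(u,f)$ is generic then $c$
  has a section $d$. As $cdc = c$ and $iu$ is generic, we have
  $dc = 1$. So $c$ is invertible, and hence so is $f$.
\end{proof}

\begin{definition}
  A \emph{presentation} of a double category $\D$ with companions is a
  pseudo double functor $j \colon \B \to \D$ which is the identity on
  vertical categories and fully faithful on cells, such that each $ju$
  is generic, and each horizontal arrow of $\D$ is the target of a
  right pushforward whose source is some $ju$.
\end{definition}

\begin{proposition}\label{prop:presentation}
  If $j \colon \C^\hop \to \D$ is a presentation, then $\C$ is
  co-crossed, and $j$ extends to an equivalence $\Cnr\,\C \to \D$.
\end{proposition}
\begin{proof}
  Let $f \colon a \to b$ be vertical and $v \colon b \tor c$ horizontal
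  in $\B$, and let $\rho \colon f_* * jv \to jv$ be the left
  restriction of Lemma~\ref{lem:companions}. For any
  $\kappa \colon v' \to v$ with left side $f$, the unique
  factorisation of $j\kappa$ through $\rho$ with identity left side is
  \begin{equation*}
    jv' \xrightarrow{\ \chi_f * j\kappa\ } f_* * jv
    \xrightarrow{\ \rho\ } jv .
  \end{equation*}
  Suppose that $j\kappa$ is Beck--Chevalley, so that the first factor
  is a right pushforward. As $jh$ is generic, the cells $h \to v'$ with
  left side $s$ correspond bijectively to the cells
  $jh \to f_* * jv$ with left side $s$. Composing with $\rho$, these
  correspond to the cells $h \to v$ with left side $fs$. So $\kappa$ is
  cartesian.

  Such a $\kappa$ always exists: choose a right pushforward
  $\chi \colon jv' \to f_* * jv$, and define $\kappa$ by
  $j\kappa = \rho\chi$. Thus $\dom \colon \B_1 \to \X$ is a fibration.
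  By the essential uniqueness of cartesian lifts, a cell $\kappa$ is
  cartesian \emph{if and only if} $j\kappa$ is Beck--Chevalley. The
  closure properties noted after Definition~\ref{def:bc} now show that
  $\C$ is co-crossed, and Theorem~\ref{thm:universal} gives an
  extension $\hat\jmath \colon \Cnr\,\C \to \D$.

  Every horizontal arrow of $\D$ is globularly isomorphic to some
  $\hat\jmath P$, by hypothesis. Let $P = (u,f)$ and $P' = (u',f')$. As
  $\chi_P$ is a pushforward, the cells
  $\hat\jmath P \to \hat\jmath P'$ with right side $t$ correspond to
  the cells $ju \to \hat\jmath P'$ with right side $tf$. As $ju$ is
  generic, these correspond to the cells $\beta \colon u \to u'$ with
  $f'\,\cod\,\beta = tf$. So $\hat\jmath$ is fully faithful, and hence
  an equivalence.
\end{proof}

\begin{corollary}\label{cor:rigid}
  The $\Cat$-graph $\K(\C^\hop)$ has a double category structure
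  making $i$ into a pseudo double functor if and only if $\C$ is
  co-crossed. For any such structure $\D$, the identity map of
  $\Cat$-graphs underlies an invertible pseudo double functor
  $\Cnr\,\C \to \D$.
\end{corollary}
\begin{proof}
  If $\C$ is co-crossed then $\Cnr\,\C$ is such a structure. For any
  such $\D$, the map $i$ is a presentation by
  Lemmas~\ref{lem:corners} and~\ref{lem:generic}. Apply the
  proposition, choosing $\chi_P = c_P$ in the construction of the
  extension.
\end{proof}

\begin{theorem}\label{thm:recognition}
  A double category $\D$ is equivalent to a double category of corners
  if and only if:
  \begin{enumerate}[label=(G\arabic*),itemsep=0em]
  \item $\D$ has companions;
  \item each horizontal arrow is the target of a right pushforward
    with generic source;
  \item the generic arrows are closed under horizontal identities and
    composition.
  \end{enumerate}
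  The assignments $\D \mapsto (\Gen\,\D)^\hop$ and
  $\C \mapsto \Cnr\,\C$ are inverse, up to equivalence, between such
  $\D$ and the co-crossed $\C$ for which all vertical isomorphisms
  have companions in $\C^\hop$.
\end{theorem}
\begin{proof}
  The three conditions are invariant under equivalence. They hold in
  $\Cnr\,\C$ by Lemmas~\ref{lem:corners} and~\ref{lem:generic}, since
  $\kappa_{f,v}$, and hence $f_v$, is invertible whenever $f$ is.
  Conversely, if they hold, then $\Gen\,\D$ is a double category whose
  inclusion is a presentation. So $(\Gen\,\D)^\hop$ is co-crossed, and
  its double category of corners is equivalent to $\D$.

  A right pushforward along an isomorphism $f$ is the same as an
  invertible cell over $(1,f)$, and invertible cells preserve
  genericity. So isomorphisms have companions in $\Gen\,\D$. If they
  have companions in $\C^\hop$, then each $(u,f)$ with $f$ invertible
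  is globularly isomorphic to some $iu'$, so that
  $i \colon \C^\hop \to \Gen\,\Cnr\,\C$ is an equivalence. Finally,
  $\Gen$ clearly preserves equivalences, and $\Cnr$ does so by
  Proposition~\ref{prop:presentation}.
\end{proof}

\section{First example: \texorpdfstring{$\T$}{T}-spans and spans}
\label{sec:spans}

For a double category structure on a $\Cat$-graph of corners, (G1) and
(G2) are automatic, so that only (G3) is at issue. In this section we
see that it can fail for $\T$-spans, but not for spans.

\subsection{\texorpdfstring{$\T$}{T}-spans}

Let $T$ be any endofunctor of any category $\E$. Let $\B_T$ be the
$\Cat$-graph on $\E$ whose horizontal arrows $a \tor x$ are the maps
$u \colon x \to Ta$, with a unique cell $u \to u'$ over $(s,t)$ when
$Ts \circ u = u' \circ t$, and no other cells. Then $\K\B_T$ is the
$\Cat$-graph of spans $Ta \leftarrow x \to b$.

If $T$ underlies a monad $\T$, then Kleisli composition makes $\B_T$
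into $\HKl_\T(\E)^\hop$, where $\HKl_\T(\E)$ is the horizontal Kleisli
double category. By~\cite[Theorems~7.3 and~7.4]{BG26}, the latter is
co-crossed if and only if $\E$ has pullbacks and $\T$ is cartesian,
and its corners then form the usual double category of $\T$-spans.

\begin{theorem}\label{thm:tspans}
  For a double category $\D$ with underlying $\Cat$-graph $\K\B_T$,
  the following are equivalent:
  \begin{enumerate}[label=(\roman*),itemsep=0em]
  \item the spans with invertible right leg are closed under
    horizontal identities and composition;
  \item $\E$ has pullbacks, and $T$ underlies a cartesian monad $\T$
    whose double category of $\T$-spans is equivalent to $\D$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:generic}, (i) is (G3); so (ii) implies (i). Assume
  (i). Since $(u,f) \cong (uf^{-1},1)$ when $f$ is invertible, the map
  $\B_T \to \Gen\,\D$ is an equivalence of $\Cat$-graphs. By transport
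  we get a double category structure on $\B_T$ which presents $\D$. It
  is strict, since the only globular cells of $\B_T$ are identities.

  Let $e_a \colon a \tor Ta$ be given by $1_{Ta}$, and put
  $\eta_a = \id_a \colon a \to Ta$ and
  $\mu_a = e_a * e_{Ta} \colon T^2a \to Ta$. These are natural in $a$,
  because for $s \colon a \to b$ there is a cell $\id_s$, and a cell
  $e_a \to e_b$ over $(s,Ts)$. Given $u \colon x \to Ta$ and
  $v \colon y \to Tx$, there are cells $u \to e_a$ over $(1,u)$ and
  $v \to e_{Ta}$ over $(u, Tu \circ v)$. The existence of their
  horizontal composite says that
  \begin{equation*}
    u * v = \mu_a \circ Tu \circ v .
  \end{equation*}
  The unit laws for $e_a$ and the associative law for
  $(e_a,e_{Ta},e_{T^2a})$ are now the axioms for a monad
  $\T = (T,\eta,\mu)$. So $\HKl_\T(\E)^\hop$ presents $\D$, and (ii)
  follows from Proposition~\ref{prop:presentation} and the results
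  just quoted.
\end{proof}

\begin{example}\label{ex:exotic}
  Neither half of (i) is automatic. Let $T = 2 \times (-)$ on $\Set$.
  Then $\K\B_T$ is equivalent to the $\Cat$-graph of matrices with
  entries in $\Set \times \Set$. These may be composed by matrix
  multiplication for the monoidal structure
  \begin{equation*}
    (A_0,A_1) \otimes (B_0,B_1) =
    (A_0 \times B_0,\ A_0 \times B_1 + A_1 \times B_0),
  \end{equation*}
  which has unit $(1,\emptyset)$ and preserves coproducts in each
  variable. The identity matrices are generic, and so is the
  $1 \times 1$ matrix $(\emptyset,1)$; but its square
  $(\emptyset,\emptyset)$ is not. So this double category is not
  equivalent to any double category of corners.

  If instead $T$ is constant at $\emptyset$, then there is exactly one
  horizontal arrow $a \tor b$ and one cell with any boundary, so that
  $\K\B_T$ is a double category. The generic arrows are those with
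  $b = \emptyset$. They compose, but do not include all the
  identities.
\end{example}

\subsection{Spans}

To show that nothing like this happens for spans, we must first deal
with the identities. These can be nonstandard. If $\E$ is a group,
then a span $(s,t)$ is determined up to isomorphism by $ts^{-1}$, and
for any central $z$ we may compose by $g * h = hgz^{-1}$, with
identity $z$. The next lemma removes twists of this kind.

\begin{definition}
  A \emph{pre-unit} for a $\Cat$-graph $\G$ on $\X$ is a functor
  $U \colon \X \to \G_1$ with $\dom\,U = \cod\,U = 1$, such that each
  cell $U_k$ factors as a right pushforward followed by a left
  restriction, and also as a left pushforward followed by a right
  restriction.
\end{definition}

By Lemma~\ref{lem:companions}, $\id$ is a pre-unit in any double
category with companions and conjoints.

\begin{lemma}\label{lem:twist}
  Let $\D$ be a double category with companions and conjoints, and $U$
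  a pre-unit. Suppose that each $\id_a$ is the target of a pushforward
  whose source is some $U_x$. Then $\D$ is equivalent to a double
  category on the same $\Cat$-graph in which $\id_a \cong U_a$ for all
  $a$.
\end{lemma}
\begin{proof}
  For $k \colon x \to y$, the two factorisations of $U_k$ give
  $U_x * k_* \cong k_* * U_y$ and $k^* * U_x \cong U_y * k^*$. If
  $U_x \to \id_a$ is a pushforward over $(l,r)$, then
  $\id_a \cong l^* * U_x * r_*$, and so
  \begin{equation*}
    U_a * (l^* * r_*) \cong \id_a \cong (l^* * r_*) * U_a .
  \end{equation*}
  Hence $U_a$ is an equivalence in the underlying bicategory. Define a
  map $W$ of $\Cat$-graphs by $W\alpha = U_{\dom\,\alpha} * \alpha$. By
  what we have just shown, it is an equivalence on each category of
  arrows $a \tor b$ and globular cells.

  The map $W$ preserves right pushforwards by~\eqref{eq:whisker}. We
  also have $U_k = (U_k * \rho_k)(1 * \chi_k)$, where $1 * \chi_k$ is a
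  right pushforward. As $U$ is a pre-unit, it follows that
  $U_k * \rho_k$ is a left restriction. Hence so is
  $W(\rho_k * 1_m) = (U_k * \rho_k) * 1_m$, and $W$ preserves left
  restrictions. Now the cells $m \to n$ over $(s,t)$ correspond to the
  globular cells from the right pushforward of $m$ along $t$ to the
  left restriction of $n$ along $s$. So $W$ is fully faithful, and
  thus an equivalence. Transporting the structure of $\D$ along $W$
  gives the result, since $W\id_a \cong U_a$.
\end{proof}

We state the next step in the generality needed in
Section~\ref{sec:poly}. Let $\LL$ be a class of maps of $\E$ which
contains the isomorphisms and is closed under composition. Write
$\Sq(\E)|_\LL$ for the double category of commuting squares whose
horizontal arrows lie in $\LL$. The corners in $\Sq(\E)|_\LL^\hop$ are
the spans with left leg in $\LL$, which we call \emph{$\LL$-spans}.

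\begin{lemma}\label{lem:Lspans}
  Let $\D$ be a double category on the $\Cat$-graph of $\LL$-spans,
  with $\id_a \cong (1_a,1_a)$ for all $a$. Then $\Sq(\E)|_\LL$ is
  co-crossed and $\D \simeq \Cnr(\Sq(\E)|_\LL)$.
\end{lemma}
\begin{proof}
  For $f \in \LL$ the evident cell $(1,1) \to (f,1)$ is a left
  pushforward, so $(f,1)$ is a conjoint of $f$. As conjoints compose,
  $(g,1) * (f,1) \cong (gf,1)$. Every generic arrow is isomorphic to
  some $(f,1)$, and so (G3) holds. Transport the structure of
  $\Gen\,\D$ to the equivalent $\Cat$-graph of $\Sq(\E)|_\LL^\hop$.
  There, globular cells are identities and cells are determined by
  their boundaries, so that the result is the usual structure. Now
  apply Proposition~\ref{prop:presentation}.
\end{proof}

\begin{theorem}\label{thm:spans}
  The $\Cat$-graph of spans in a category $\E$ underlies a double
  category if and only if $\E$ has pullbacks, and any such double
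  category is equivalent to $\Span(\E)$.
\end{theorem}
\begin{proof}
  Let $\D$ be such a double category, and put $U_x = (1_x,1_x)$. The
  evident cells $(s,t) \to (ps,rt)$ are pushforwards. So $\D$ has
  companions and conjoints, and every span is the target of a
  pushforward out of some $U_x$. For $k \colon x \to y$, the cell $U_k$
  factors as $U_x \to (1,k) \to U_y$. The second factor is a left
  restriction: a cell $(s,t) \to (1,k)$ over $(p,r)$ exists just when
  $kps = rt$, and is then unique, and the same is true of a cell
  $(s,t) \to U_y$ over $(kp,r)$. By symmetry, $U$ is a pre-unit.

  By Lemmas~\ref{lem:twist} and~\ref{lem:Lspans}, $\Sq(\E)$ is
  co-crossed and $\D \simeq \Cnr\,\Sq(\E)$.
  By~\cite[Corollary~7.5]{BG26}, this says that $\E$ has pullbacks and
  $\D \simeq \Span(\E)$. The converse is witnessed by $\Span(\E)$.
\end{proof}

\section{Calibrated bicategories}\label{sec:calibrations}

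Let $J \colon \A \to \M$ be an identity-on-objects pseudofunctor from a
category to a bicategory, and write $p_* = Jp$. In this section we
determine when the double category $\HH J$
of~\cite[Definition~9.6]{BG26} is co-crossed. Its vertical arrows are
those of $\A$, its horizontal arrows are those of $\M$, and its cells
are the $2$-cells
\begin{equation}\label{eq:cell}
  \begin{tikzcd}
    w \arrow{r}{\tilde n} \arrow[swap]{d}{\tilde p_*}
    \arrow[phantom]{dr}{\Uparrow\,{\scriptstyle\theta}} &
    x \arrow{d}{p_*} \\
    y \arrow[swap]{r}{n} & z
  \end{tikzcd}
  \qquad\qquad \theta \colon n\tilde p_* \To p_*\tilde n ,
\end{equation}
composed by pasting. We suppress the constraints of $\M$ and $J$, and
write $[k,l]$ for the set of $2$-cells $k \To l$. For cells of
$\HH J$, \emph{cartesian} means $\cod$-cartesian.

A functor $P$ is a \emph{groupoid fibration} if every morphism of its
domain is cartesian, and every $\psi \colon n \to Pm$ is an isomorphism
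followed by some $P\sigma$. Such a functor is conservative.
By~\cite[Definition~9.2]{BG26}, $J$ is a \emph{calibration} if:
\begin{enumerate}[label=(C\arabic*),itemsep=0em]
\item for all $q \in \A(y,z)$ and all $v$, the square formed by $J$,
  $\A(v,q)$ and $\M(v,q_*)$ is a bipullback of categories;
\item each functor $\M(v,p_*)$ is a groupoid fibration;
\item each pair $(n,p)$ can be completed to a cell~\eqref{eq:cell}
  which is a bipullback in $\M$.
\end{enumerate}

\begin{definition}
  A natural transformation $\theta \colon N\tilde P \To P\tilde N$
  filling a square of functors is \emph{exact}~\cite{Gui80} if, for all
  $k$ and $m$, the function
  \begin{equation*}
    \int^h \hom(k,\tilde Ph) \times \hom(\tilde Nh,m) \to
    \hom(Nk,Pm), \qquad
    (h,\tau,\sigma) \mapsto P\sigma \circ \theta_h \circ N\tau
  \end{equation*}
  is a bijection. A cell~\eqref{eq:cell} is \emph{exact} if its image
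  under each $\M(v,-)$ is so.
\end{definition}

Exact squares are closed under pasting~\cite[Theorem~1.8]{Gui80}.

\begin{theorem}\label{thm:exact}
  $\HH J$ is co-crossed if and only if:
  \begin{enumerate}[label=(E\arabic*),itemsep=0em]
  \item the squares of (C1) are exact; that is, for all
    $q \in \A(y,z)$, $r \in \A(v,z)$ and $m \in \M(v,y)$, whiskering
    with $q_*$ is a bijection
    $\sum_{s \,:\, qs = r} [s_*,m] \to [r_*,q_*m]$;
  \item each pair $(n,p)$ can be completed to an exact
    cell~\eqref{eq:cell}.
  \end{enumerate}
  In this case, the cartesian cells are precisely the exact ones.
\end{theorem}
\begin{proof}
  For $\theta$ as in~\eqref{eq:cell}, and for $k, m \in \M$ and
  $q \in \A$ with common domain $v$, consider the functions
  \begin{align*}
    e_\theta(k,m) &\colon \textstyle\int^h [k,\tilde p_*h] \times
    [\tilde nh,m] \to [nk,p_*m], \\
    c_\theta(q,m) &\colon \textstyle\sum_{s\,:\,\tilde ps = q}
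    [\tilde ns_*,m] \to [nq_*,p_*m],
  \end{align*}
  given by pasting with $\theta$. The cell $\theta$ is exact when all
  the $e_\theta$ are bijective. A cell with top $m'$, bottom $n$, left
  side $q$ and right side $pr$ is an element of $[nq_*,p_*m]$ for
  $m = r_*m'$, and its factorisations through $\theta$ over $r$ are its
  preimages under $c_\theta(q,m)$. So $\theta$ is cartesian just when
  all the $c_\theta$ are bijective. In particular, (E1) says exactly
  that the horizontal identities are cartesian.

  Assume (E1). Then
  $[q_*,\tilde p_*h] \cong \sum_{\tilde ps = q}[s_*,h]$ naturally in
  $h$, and the Yoneda lemma identifies $e_\theta(q_*,m)$ with
  $c_\theta(q,m)$. Thus exact cells are cartesian. If (E2) also holds,
  then $\cod$ has a cleavage by exact cells. Horizontal composites of
  these are exact, hence cartesian, and so $\HH J$ is co-crossed.

  Conversely, let $\HH J$ be co-crossed and $\theta$ cartesian. Given
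  $k \colon v \to y$, take a cartesian lift
  $\theta' \colon k\hat p_* \To \tilde p_*\tilde k$ of $k$ at
  $\tilde p$. Bijectivity of $c_{\theta'}(1,h)$ gives
  $[k,\tilde p_*h] \cong \sum_{\hat ps = 1}[\tilde ks_*,h]$ naturally
  in $h$. This time the Yoneda lemma identifies $e_\theta(k,m)$ with
  $c_{\theta' * \theta}(1,m)$, which is bijective because
  $\theta' * \theta$ is cartesian. So $\theta$ is exact, and (E2)
  holds.
\end{proof}

An exact square of discrete categories is a pullback. So when $\M$ is
a category, we recover the description in~\cite[Theorem~8.2]{BG26} of
the co-crossed $\HH J$ as B\'enabou's calibrations. In general, the
counterexample of~\cite[Remark~9.8]{BG26} has a cartesian cell which
is not invertible in $\M$. We now show that this is the only
obstruction.

\begin{theorem}\label{thm:calibration}
  $J$ is a calibration if and only if $\HH J$ is co-crossed and each
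  of its cartesian cells is an invertible $2$-cell of $\M$.
\end{theorem}
\begin{proof}
  The ``only if'' is~\cite[Proposition~9.7 and Remark~9.8]{BG26}. For
  the converse, let $p \in \A(x,z)$ and write $P = \M(v,p_*)$. Call an
  object of a comma category $n/P$ \emph{minimal} if it is initial in
  its connected component. If $\theta$ is a cartesian lift of
  $n \colon v \to z$ at $p$, then bijectivity of $c_\theta(1,-)$ says
  that the objects $(\tilde ns_*,\theta s_*)$ with $\tilde ps = 1$ are
  minimal, and that there is one in each component. As $\theta$ is
  invertible, every $\psi \colon n \To p_*m$ is an isomorphism followed
  by some $P\sigma$.

  We claim that $(m,1)$ is minimal in $Pm/P$ for each
  $m \colon v \to x$. For $m = 1_x$, this follows from (E1) with
  $q = r = p$. Let $\chi$ be the cell of $\HH J$ with top and left side
  $1_x$, bottom $p_*$ and right side $p$ given by the identity
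  $2$-cell. Factor it as $\chi = \theta_1\zeta$, where $\theta_1$ is
  cartesian and $\zeta$ has identity right side. Write $\pi$ and $d$
  for the left sides of $\theta_1$ and $\zeta$, so that $\pi d = 1$.
  The $2$-cell $\zeta$ is a map between minimal objects, and so is
  invertible.

  For general $m$, let $\theta_2$ be a cartesian lift of $m$ at $\pi$.
  The vertical identity cell on $m$ factors as $\theta_2\theta_3$ with
  $\cod\,\theta_3 = d$. Here $\theta_3$ is cartesian by cancellation,
  and so is an invertible $2$-cell. Now
  \begin{equation*}
    1_m * \chi = (\theta_2 * \theta_1)(\theta_3 * \zeta),
  \end{equation*}
  where $\theta_2 * \theta_1$ is a cartesian lift of $p_*m$ at $p$.
  The invertible $2$-cell $\theta_3 * \zeta$ is thus an isomorphism
  from a minimal object to $(m,1)$, which proves the claim.

  For (C2), it remains to show that each $\beta' \colon m' \To m''$ is
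  $P$-cartesian. Suppose that $P\beta' \circ \psi = P\beta$, with
  $\beta \colon m \To m''$. Then $(m',\psi)$ lies in the component of
  $(m,1)$, so that $\psi = P\sigma$ for a unique $\sigma$; and
  $\beta'\sigma = \beta$ by minimality.

  For (C1), an invertible $2$-cell $r_* \To q_*m$ is by (E1) of the
  form $q_*\tau$ for a unique pair $(s,\tau \colon s_* \To m)$ with
  $qs = r$. Moreover $\tau$ is invertible, since $\M(v,q_*)$ is
  conservative by (C2). As $\A(v,y)$ and $\A(v,z)$ are discrete, this
  says that the square is a bipullback.

  For (C3), let $\theta$ be cartesian, hence invertible and exact, and
  put $\tilde P = \M(v,\tilde p_*)$. We show that the comparison from
  $\M(v,w)$ to the pseudo-pullback of $\M(v,n)$ and $P$ is an
  equivalence. By exactness, an invertible $\psi \colon nk \To p_*m$ is
  the image of some $(h,\tau,\sigma)$. As $\tilde P$ is a groupoid
  fibration, we may take $\tau$ to be invertible. Then $P\sigma$ is
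  invertible, and hence so is $\sigma$. This gives essential
  surjectivity.

  Finally, let $a \colon \tilde p_*h \To \tilde p_*h'$ and
  $b \colon \tilde nh \To \tilde nh'$ satisfy
  $p_*b \circ \theta h = \theta h' \circ na$. By exactness, $(h,1,b)$
  and $(h',a,1)$ represent the same element of the coend. For any
  representative $(h'',\tau,\sigma)$ of this element, $(h'',\tau)$ lies
  in the component of the minimal object $(h,1)$ of
  $\tilde Ph/\tilde P$. So $\tau = \tilde Pc_\tau$ for a unique
  $c_\tau \colon h \To h''$. By this uniqueness,
  $\sigma \circ \tilde nc_\tau$ is unchanged by the relations defining
  the coend. Evaluating at our two representatives gives
  $b = \tilde nc_a$. So $c_a$ is the unique $2$-cell inducing $(a,b)$,
  and the comparison is fully faithful.
\end{proof}

In particular, if all $2$-cells of $\M$ are invertible, then $J$ is a
calibration just when $\HH J$ is co-crossed.

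\section{Second example: polynomials}\label{sec:poly}

We end by showing that there is only one way to compose polynomials.
Let $\E$ be a category with pullbacks, and $\LL$ a class of maps which
contains the isomorphisms and is closed under composition and
pullback. Let $\Span_\LL(\E)$ be the usual double category of
$\LL$-spans, and let $J_\LL$ be the pseudofunctor $f \mapsto (1,f)$
from $\E$ to its underlying bicategory. We write $\Sigma_f$ and
$\Delta_f$ for composition with, and pullback along, a map $f$; recall
that $f$ is \emph{exponentiable} if $\Delta_f$ has a right adjoint.

The $\Cat$-graph of \emph{$\LL$-polynomials} is
$\K((\HH J_\LL)^\hop)$. Explicitly, a horizontal arrow $a \tor b$ is a
diagram
\begin{equation*}
  a \xleftarrow{\ s\ } A \xrightarrow{\ f\ } B \xrightarrow{\ t\ } b
  \qquad \text{with $f \in \LL$.}
\end{equation*}
A cell $(s,f,t) \to (s',f',t')$ over $(p,r)$ comprises maps
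$q \colon B \to B'$ and $m \colon B \times_{B'} A' \to A$ such that
$t'q = rt$, $fm = \pi_B$ and $psm = s'\pi_{A'}$. When $\LL$ contains
all maps and $\E$ is locally cartesian closed, this is the
$\Cat$-graph underlying the double category $\Poly(\E)$ of Gambino and
Kock~\cite{GK13}; see~\cite[\S10]{BG26}.

\subsection{Cartesian cells}

An $\LL$-span $n = (g,u)$ from $y$ to $z$ with apex $C$ induces a
functor $n_! = \Sigma_u\Delta_g \colon \E/y \to \E/z$. A cell $\theta$
of $\HH J_\LL$ as in~\eqref{eq:cell} is a map over $w$ and $z$ from
$w \times_y C$ to the apex of $\tilde n$. Composing it with the right
leg of $\tilde n$ gives a map
$\epsilon_\theta \colon n_!\tilde p \to p$ in $\E/z$.

\begin{lemma}\label{lem:polycart}
  The cell $\theta$ is cartesian if and only if it is an invertible
  map of spans and $\epsilon_\theta$ is a universal arrow from $n_!$ to
  $p$. Moreover, the following are equivalent: the maps in $\LL$ are
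  exponentiable; the codomain functor of $\HH J_\LL$ is a fibration;
  $\HH J_\LL$ is co-crossed.
\end{lemma}
\begin{proof}
  For $q \colon v \to y$ and $\epsilon \colon n_!q \to p$, let
  $m_\epsilon$ be the $\LL$-span $v \leftarrow v \times_y C \to x$ with
  right leg $\epsilon$. We have
  $[nq_*,p_*m] \cong \sum_\epsilon [m_\epsilon,m]$ naturally in $m$. So
  the function $c_\theta(q,-)$ from the proof of
  Theorem~\ref{thm:exact} is a map between sums of representables. It
  acts on indices by $s \mapsto \epsilon_\theta \circ n_!s$, and on the
  summand $s$ by the pullback along $s$ of the map of apexes $\theta$.
  By the Yoneda lemma, it is invertible for all $q$ just when
  $\epsilon_\theta$ is universal and $\theta$ is invertible.

  Each $\epsilon \colon n_!q \to p$ comes from an invertible cell,
  with top $m_\epsilon$. So $\cod$ is a fibration just when each $n_!$
  has a right adjoint, that is, when $\Delta_g$ has one for each
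  $g \in \LL$. For a horizontal identity, $\epsilon_\theta$ is an
  identity. If $\theta'$ has bottom $n'$, then
  $\epsilon_{\theta * \theta'} = \epsilon_{\theta'} \circ
  n'_!\epsilon_\theta$ under the isomorphism $(n'n)_! \cong n'_!n_!$.
  Since universal arrows compose, the cartesian cells are always closed
  under horizontal identities and composition.
\end{proof}

\subsection{Retrocells}

If $\C$ has companions, then Par\'e~\cite[\S2]{Par24} defines a double
category $\C^\ret$ with the same objects and arrows, in which a cell
$m \to n$ over $(f,g)$ is a globular cell $f_* * n \to m * g_*$ of
$\C$. He shows that $\C^\ret$ has companions and that
$(\C^\ret)^\ret \cong \C$. By Lemma~\ref{lem:companions}(iii),
equivalent double categories have equivalent double categories of
retrocells. Comparing definitions, we have
$\HH J_\LL = \Span_\LL(\E)^\ret$.

\begin{lemma}\label{lem:retro}
  Let $\C$ and $\C'$ have companions. Any equivalence between their
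  $\Cat$-graphs induces one between the $\Cat$-graphs of $\C^\ret$ and
  $(\C')^\ret$, with the same action on horizontal arrows.
\end{lemma}
\begin{proof}
  Write $\C(a,b)$ for the category of arrows $a \tor b$ and globular
  cells. By Lemma~\ref{lem:companions}, the pseudofunctor
  $\X^\op \times \X \to \Cat$ which sends $(a,b)$ to $\C(a,b)$, and
  acts by composition with companions, is given by left restriction
  and right pushforward. Its constraints are the comparisons induced
  by their universal properties. So an equivalence of $\Cat$-graphs
  induces a pseudonatural equivalence of these pseudofunctors. The
  $\Cat$-graph of $\C^\ret$ is, by definition, the two-sided
  Grothendieck construction of $(a,b) \mapsto \C(a,b)^\op$, and the
  result follows.
\end{proof}

\subsection{Uniqueness of composition}

\begin{theorem}\label{thm:poly}
  The $\Cat$-graph of $\LL$-polynomials underlies a double category if
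  and only if every map in $\LL$ is exponentiable, and any such double
  category is equivalent to $\Cnr(\HH J_\LL)$.
\end{theorem}
\begin{proof}
  If the maps in $\LL$ are exponentiable, then $\Cnr(\HH J_\LL)$ exists
  by Lemma~\ref{lem:polycart}. Conversely, let $\D$ be any double
  category on this $\Cat$-graph. Two facts are immediate from the
  description of cells:
  \begin{enumerate}[label=(P\arabic*),itemsep=0em]
  \item the evident cells $(s,f,t) \to (ps,f,rt)$ are pushforwards;
  \item the right restriction of $(s,f,t)$ along $k \colon b' \to b$ is
    obtained by pulling back $A \to B \to b$ along $k$.
  \end{enumerate}
  By (P1), $\D$ has companions and conjoints, and hence all left
  restrictions. By Lemma~\ref{lem:corners}, the codomain functor of
  $\HH J_\LL$ is a fibration, and so the maps in $\LL$ are
  exponentiable. We identify $\D$ in three steps.

  \emph{Step 1: the identities.} Let $\id_b = (s,f,t)$, with
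  $f \colon A \to B$. For $k \colon a \to b$, let $q_k$ be the first
  component of the cell $\id_k \colon \id_a \to \id_b$. Since $\id$ is
  a functor, so is $k \mapsto q_k \colon \E/b \to \E/B$. The cell
  $\id_k$ is a left pushforward followed by a right restriction. So by
  (P1) and (P2), $q_k$ is the pullback of $k$ along $t$, and the right
  leg of $\id_a$ is a universal arrow $\Sigma_tq_k \to k$. But $\id_k$
  is also a right pushforward followed by a left restriction. So by
  Lemma~\ref{lem:corners} its component in $\HH J_\LL$ is cartesian,
  and Lemma~\ref{lem:polycart} gives a universal arrow
  $\Sigma_s\Delta_fq_k \to k$. Both arrows are natural in $k$, again
  by functoriality of $\id$. Thus $\Sigma_t$ and $\Sigma_s\Delta_f$
  have the same right adjoint, and there is a natural isomorphism
  $\varphi \colon \Sigma_s\Delta_f \cong \Sigma_t$.

  Its component at $q \colon Y \to B$ is an isomorphism
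  $\varphi_q \colon Y \times_B A \to Y$, and naturality with respect to
  $q \to 1_B$ gives $q\varphi_q = \varphi_1\pi_A$. Hence $\Delta_f$ is
  isomorphic to composition with $\varphi_1^{-1} \colon B \to A$, and
  so is an equivalence. Its left adjoint $\Sigma_f$ is then also an
  equivalence, and preserves the terminal object. Thus $f$ is
  invertible.

  Put $U_x = (1_x,1_x,1_x)$. We have shown that
  $\id_b \cong (sf^{-1},1,t)$, which by (P1) is the target of a
  pushforward out of $U_B$. Moreover, $U$ is a pre-unit. Indeed, for
  $k \colon x \to y$ the cell $U_k$ factors both as
  $U_x \to (1,1,k) \to U_y$ and as $U_x \to (k,1,1) \to U_y$. The first
  factors are pushforwards by (P1). The second factors are
  restrictions, by Lemmas~\ref{lem:corners} and~\ref{lem:polycart} in
  the one case and by (P2) in the other. So by Lemma~\ref{lem:twist} we
  may assume that $\id_x \cong U_x$ for all $x$. The conjoint of $k$ is
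  then $k^* = (k,1,1)$.

  \emph{Step 2: the generic arrows.} By Lemma~\ref{lem:generic}, the
  generic arrows are those isomorphic to a \emph{monomial} $(s,f,1)$.
  They include the identities, and we must show that they compose. For
  $k \colon x \to y$ in $\LL$, put $k_\Pi = (1,k,1) \colon x \tor y$.
  By Lemma~\ref{lem:companions}, (P1) and (P2), we have
  \begin{equation*}
    k^* * k_\Pi \cong (y \xleftarrow{k} x \xrightarrow{k} y = y),
    \qquad
    k_\Pi * k^* \cong
    (x \xleftarrow{\pi_1} x \times_y x \xrightarrow{\pi_2} x = x).
  \end{equation*}
  There are thus globular cells $\id_y \to k^* * k_\Pi$ and
  $k_\Pi * k^* \to \id_x$, whose second components are $k$ and the
  diagonal. They satisfy the triangle identities, simply because $k^*$
  and $k_\Pi$ have no globular endomorphisms other than the identity.
  So $k_\Pi$ is adjoint to $k^*$ in the underlying bicategory of $\D$.
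  Since conjoints compose and adjoints are unique, it follows that
  $k_\Pi * l_\Pi \cong (lk)_\Pi$.

  Now $(s,f,1) \cong s^* * f_\Pi$ by (P1), and by (P2) the composite
  $(s,f,1) * (s')^*$ is isomorphic to a monomial $(s'',f'',1)$. Hence
  \begin{equation*}
    (s,f,1) * (s',f',1) \cong (s'',f'',1) * f'_\Pi
    \cong (s'')^* * f''_\Pi * f'_\Pi \cong (s'',f'f'',1),
  \end{equation*}
  and (G3) holds.

  \emph{Step 3: the double category of generic arrows.} Let
  $\C = (\Gen\,\D)^\hop$. It has companions, given by the conjoints
  $k^*$ of $\D$. The inclusion of the monomials is an equivalence
  between the $\Cat$-graphs of $\HH J_\LL$ and $\C$, which preserves
  horizontal identities up to isomorphism. By Lemma~\ref{lem:retro},
  there is an equivalence of the same kind between the $\Cat$-graphs of
  $(\HH J_\LL)^\ret \cong \Span_\LL(\E)$ and $\C^\ret$. Applying
  Lemma~\ref{lem:Lspans} to each of these double categories, we get
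  $\C^\ret \simeq \Span_\LL(\E)$. Therefore
  \begin{equation*}
    \C \cong (\C^\ret)^\ret \simeq \Span_\LL(\E)^\ret = \HH J_\LL .
  \end{equation*}
  So $(\HH J_\LL)^\hop$ presents $\D$, and
  $\D \simeq \Cnr(\HH J_\LL)$ by Proposition~\ref{prop:presentation}.
\end{proof}

\begin{corollary}
  The $\Cat$-graph of all polynomials in a category $\E$ with pullbacks
  underlies a double category if and only if $\E$ is locally cartesian
  closed, and any such double category is equivalent to $\Poly(\E)$.
\end{corollary}
\begin{proof}
  Take $\LL$ to be the class of all maps, and apply the theorem both to
  the given double category and to $\Poly(\E)$.
\end{proof}

\begin{remark}
  The identification of $\Poly(\E)$ with a double category of corners
  in~\cite[Proposition~10.3]{BG26} involves comparing the horizontal
  composites of cells, and the constraints, on the two sides.
  Theorem~\ref{thm:poly} makes this comparison unnecessary: once the
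  underlying $\Cat$-graphs agree, the double categories are
  equivalent.
\end{remark}

\end{document}
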